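# Planar Graphs of Maximum Degree 8 Have Linear Arboricity 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear arboricity $\mathrm{la}(G)$ is the least number of linear forests into which the edges of a graph $G$ can be partitioned. Cygan, Kowalik and Lužar conjectured that $\mathrm{la}(G)=\lceil\Delta/2\rceil$ for every planar graph of maximum degree $\Delta\ge 6$. They proved this for $\Delta\ge 9$, which left the cases $\Delta=6$ and $\Delta=8$. We settle the case $\Delta=8$, so the equality holds whenever $\Delta\ge7$. The proof uses neither discharging nor a computer, and it gives an $O(n^2)$ algorithm.

## 1 Introduction

All graphs are finite and simple. A *linear forest* is a disjoint union of paths. The *linear arboricity* $\mathrm{la}(G)$, introduced by Harary [8], is the least number of linear forests that partition $E(G)$. A linear forest has at most two edges at each vertex, so $\mathrm{la}(G)\ge\lceil\Delta/2\rceil$. Akiyama, Exoo and Harary [1] proposed an almost matching upper bound.

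**Conjecture 1.** *Every graph satisfies $\mathrm{la}(G)\le\lceil(\Delta+1)/2\rceil$.*

For planar graphs this was proved by Wu [12] and by Wu and Wu [13]. Wu also showed that planar graphs with $\Delta\ge13$ attain the lower bound. Cygan, Kowalik and Lužar [5] reduced this threshold to $\Delta\ge 9$ and asked for more.

**Conjecture 2** ([5]). *Every planar graph with $\Delta\ge6$ satisfies $\mathrm{la}(G)=\lceil\Delta/2\rceil$.*

The odd values of $\Delta$ follow from [12, 13], so the cases in question are $\Delta=6$ and $\Delta=8$. As far as we know, the latter has been proved only under additional assumptions, such as the absence of 5-cycles with chords [4]. The introduction of [2] surveys results of this kind. We remove all such assumptions.

**Theorem 1.** *Every planar graph of maximum degree $\Delta\ge7$ satisfies $\mathrm{la}(G)=\lceil\Delta/2\rceil$.*

We do not settle the case $\Delta=6$. As observed in [5], it would imply Vizing's conjecture on edge-coloring planar graphs.

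Our argument builds on several earlier ideas.

- Knauer and Ueckerdt [9], refining Whitney [11], decomposed every 4-connected triangulation into a Hamiltonian path and two trees. Lemma 5 is an oriented variant of their result, which we prove in the form we need. Decompositions of general planar graphs into three forests, one of bounded degree, appear in [7, 9].
- Wdowinski [10] obtained pseudoforests of bounded degree by coloring a bipartite graph associated with an orientation.
- Chen, Hao and Yu [3] proved that two pseudoforests of maximum degree 3 can be rearranged into three linear forests. This suggested our Lemma 8.
- Identification of low-degree vertices was used for linear arboricity by Basavaraju, Bishnu, Francis and Pattanayak [2].

**Computational Complexity Perspective.** The $O(n\log n)$ algorithm of [5] is optimal for $\Delta\ge9$, but it may use five linear forests when $\Delta$ is 7 or 8. Our proof covers these degrees, with a longer running time.

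**Theorem 2.** *An $n$-vertex planar graph of maximum degree at most 8 can be partitioned into four linear forests in $O(n^2)$ time.*

**Preliminaries.** A triangle of a plane graph is *separating* if there are vertices both inside and outside it. The *apex* of an outer edge of a triangulation is the third vertex of the inner face on that edge.

We consider graphs in which some edges, called *arcs*, are oriented. The *split graph* $B(H)$ of such a graph $H$ is the bipartite graph with vertices $v^+,v^-$ for $v\in V(H)$, and with an edge $u^+v^-$ for every arc from $u$ to $v$.

A partial edge-coloring with colors $a$ and $b$ is *valid* if both color classes are linear forests. An edge of color $c$ is a *$c$-edge*. By $P_c(v)$ we denote the maximal path of $c$-edges containing $v$, which may be a single vertex. If each of $u,v$ has at most one $c$-edge, then an uncolored edge $uv$ can be colored $c$ unless $P_c(u)=P_c(v)$.

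## 2 Proof of Theorem 1

Planar graphs with $\Delta\ge9$ satisfy $\mathrm{la}(G)=\lceil\Delta/2\rceil$ by [5, Theorem 1]; see also [6]. It therefore suffices to prove the following.

**Proposition 3.** *Every planar graph of maximum degree at most 8 is the union of four linear forests.*

The proof has three steps. First we remove two matchings and orient the remaining edges so that indegrees are at most 4 and, with controlled exceptions, outdegrees are at most 2. Only this step uses planarity. Next we divide the edges into two graphs of a special form, called layered graphs. Finally we show that every layered graph is the union of two linear forests.

The following observation is used repeatedly in the last step.

**Lemma 4.** *Suppose that in a valid partial coloring $v$ has at most one edge of each color, the edges $vx$ and $vy$ are uncolored, and each of $x,y$ has at most one colored edge. Then $vx$ and $vy$ can be validly colored with different colors.*

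*Proof.* If giving $a$ to $vx$ and $b$ to $vy$ fails, we may assume by symmetry that $P_a(v)$ ends at $x$. Then $P_a(v)$ avoids $y$, and $x$ has no $b$-edge. Hence the opposite assignment is valid. ∎

### 2.1 Structure of a planar graph with $\Delta\le 8$

**Lemma 5.** *Let $T$ be a plane triangulation with at least one inner vertex and no separating triangle. Let $p,q$ be the apexes of two different outer edges. Then there is a $p$–$q$ path $P$ whose vertices are exactly the inner vertices, and an orientation of the inner edges outside $P$, such that the outer vertices have outdegree 0, the vertex $p$ has outdegree at most 3, and all other vertices have outdegree at most 2.*

*Proof.* We use induction on the number of inner vertices. The case $T=K_4$ is trivial, so assume $T\ne K_4$. Name the outer vertices $x,y,z$ so that $p$ is the apex of $xy$ and $q$ is the apex of $yz$.

The inner neighbors of $x$ form a path $Q$ from $p$ to the apex $p'$ of $xz$. Since no triangle is separating, $p\ne p'$, the only neighbor of $y$ on $Q$ is $p$, and the only neighbor of $z$ on $Q$ is $p'$. In particular $q\notin Q$.

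Walking around $Q$ gives a $y$–$z$ walk in $T-Q-x$ whose vertices all have neighbors on $Q$. It avoids the edge $yz$, because $q\notin Q$. Let $R=u_0u_1\dots u_{k+1}$ be a shortest walk with these properties, where $u_0=y$ and $u_{k+1}=z$. Then $k\ge1$ and $R+yz$ is an induced cycle.

Take this cycle with its interior, and join $x$ to every $u_i$. The result is a smaller triangulation without separating triangles. Apply induction to it with the pair $(u_k,q)$, and then delete $x$. We obtain a $u_k$–$q$ path and an orientation with all outdegrees at most 2. The vertices $u_1,\dots,u_{k-1}$ have outdegree at most 1.

Now list the edges between $Q$ and $R$ in their planar order, from $py$ to $p'z$. Let $tu$ and $t'u'$ be consecutive, with $t,t'\in Q$. Either $u=u'$ or $u'$ follows $u$ on $R$. These two edges determine a *cell*, consisting of the closed walk through $x,t,u,u',t',x$ and everything inside it. We complete each cell to a triangulation and apply induction as follows.

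1. If $u=u'$, add $xu$ so that $xut$ is an inner face and $xut'$ is the outer triangle. Let $c$ be the apex of $xt'$. Use the pair $(c,t)$, and append the edge $ct'$ to the resulting path.
2. If $u\ne u'$ and $u'\ne z$, add edges so that $xuu'$ is the outer triangle. Use the pair $(t,t')$. If $u\ne y$, reverse the arc $tu$.
3. If $u'=z$, add an edge so that $xu_kz$ is the outer triangle. Let $c$ be the apex of $u_kz$. Use the pair $(c,t)$, and append the edge $cu_k$ to the resulting path.

These triangulations are smaller than $T$. They have no separating triangles, since $tu$ and $t'u'$ are consecutive. When $t=t'$, the triangulation is $K_4$. After the modifications, every inner vertex of a cell's triangulation has outdegree at most 2 there, except that $p$ may have outdegree 3 in the first cell.

The paths concatenate to the required path $P$. Discard the added edges, and treat an edge shared by several cells as in the last cell containing it. Each of $u_1,\dots,u_{k-1}$ gains one outgoing arc, from rule 2.

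It remains to check a vertex of $Q$ that lies in several cells. In all of them but the last it plays the role of $t'$. In such a cell its only possible outgoing arcs are $t'x$ and $t'u'$, both of which belong to the next cell. The single exception is the arc $py$ in the first cell. Thus all outdegrees are as required. ∎

**Lemma 6.** *Let $G$ be planar with $\Delta(G)\le8$. There are a partition of $V(G)$ into layers $W_1,\dots,W_m$, two disjoint matchings $M_1,M_2$ whose edges lie within layers, and an orientation of the remaining edges, such that:*

1. *no arc goes from a layer to a later layer;*
2. *all indegrees are at most 4;*
3. *all outdegrees are at most 2, except for at most one vertex in each layer. Such a vertex, called heavy, has outdegree 3, has an arc to an earlier layer, and is not covered by $M_1$.*

*Proof.* Extend $G$ to a plane triangulation $T$ whose inner vertices are those of $G$ and whose three outer vertices are new. Regard the new vertices as isolated in $G$. Call $U\subseteq V(T)$ *closed* if it contains the outer vertices and $T[U]$ is a triangulation.

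Suppose a face of $T[U]$ contains vertices of $T$. Take the triangulation that it bounds and delete the interiors of all its separating triangles. We call the result the *piece* of that face. It satisfies the hypotheses of Lemma 5, and adding its inner vertices to $U$ gives a closed set.

We construct the layers one at a time. Let $U\ne V(T)$ be the closed set consisting of the outer vertices and the layers already constructed. A *plan* for a set $W$ disjoint from $U$ consists of disjoint matchings $M_1,M_2$ in $G[W]$ and an orientation of the other edges of $G[U\cup W]$ that meet $W$. We require all edges meeting $U$ to point into $U$. We also require all outdegrees to be at most 2, except for at most one heavy vertex, which has outdegree 3, an arc into $U$, and no edge of $M_1$.

The inner vertices of a piece admit a plan. To obtain one, apply Lemma 5, put the edges of $P$ alternately into $M_2$ and $M_1$ starting at $p$, and delete the edges outside $G$. Choose the next layer $W$ maximal such that $U\cup W$ is closed and $W$ admits a plan. Choose a plan minimizing the *excess* $\sum_{v\in W}\max\{0,\deg^-(v)-4\}$.

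We claim that the excess is zero. Suppose that $u\in W$ has indegree at least 5. Note that every vertex has at most two arcs into $W$.

*Case 1. The outdegree of $u$ is at most 1.* Let $S$ be the set of vertices from which $u$ can be reached by a directed path. All arcs with head in $S$ have their tail in $S$, so some $v\in S$ has indegree at most 2. Reversing a directed $v$–$u$ path gives a plan of smaller excess.

*Case 2. The outdegree of $u$ is at least 2.* Since $\deg(u)\le8$, some $M_i$ misses $u$. If $u$ is heavy, both matchings miss it, and we take $i=2$.

We grow a tree from $u$. It consists of a set $S$ of vertices of indegree at least 4, initially $\{u\}$, and the $M_i$-partners of the vertices of $S\setminus\{u\}$. The tree has $2|S|-1$ vertices, while at least $4|S|$ arcs have their head in $S$. Hence some vertex $w$ outside the tree has an arc into $S$. If $w$ has an $M_i$-partner $w'$, then $w'$ is also outside the tree. If moreover $\deg^-(w')\ge4$, add that arc and the edge $ww'$ to the tree, and add $w'$ to $S$.

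Eventually $w$ has no $M_i$-partner, or its partner has indegree at most 3. The tree then provides a path
$$u=r_0,\ w_1,\ r_1,\ \dots,\ r_{\ell-1},\ w_\ell=w,$$
followed by $r_\ell=w'$ if $w'$ exists. Here $w_jr_{j-1}$ is an arc leaving $w_j$, and $w_jr_j\in M_i$. Put these arcs into $M_i$, and turn each edge $w_jr_j$ into an arc leaving $w_j$.

No outdegree increases. A heavy vertex can gain an edge of $M_1$ only if it is the unmatched vertex $w$, and then its outdegree drops to 2. So we have a plan. The indegree of $u$ decreases, and only that of $w'$ increases, so the excess is smaller. This proves the claim.

Edges between $W$ and later layers will point into $W$. It therefore suffices to show that, if $u\in W$ has a neighbor outside $U\cup W$, then its outdegree plus its number of matching edges is at least 4.

Suppose not. The vertex $u$ lies on a face of $T[U\cup W]$ that contains vertices of $T$. Apply Lemma 5 to the piece of this face, with $p$ the apex of an outer edge at $u$. If $u$ has outdegree at most 1, reverse the arc $pu$. Otherwise put $pu$ into a matching that misses $u$, using $M_2$ if $u$ is heavy. Distribute the edges of $P$ alternately between the matchings, consistently with $pu$, and delete the edges outside $G$. All new vertices have outdegree at most 2. We have obtained a plan for a larger set, contrary to the choice of $W$. ∎

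### 2.2 Splitting into two layered graphs

A *layered graph* is a graph $H$ with a matching $M$, an orientation of the edges outside $M$, and a sequence of disjoint vertex sets called layers, satisfying the conditions below. Vertices in no layer are called *top vertices*.

- **(L1)** Every vertex has indegree at most 2 and outdegree at most 2. A vertex covered by $M$ has outdegree at most 1.
- **(L2)** Every edge of $M$ lies within a layer. No arc enters a top vertex or goes from a layer to a later layer.
- **(L3)** Each layer has at most one vertex of outdegree 2, and such a vertex has an arc leaving its layer.
- **(L4)** The split graph $B(H)$ is a forest.

**Lemma 7.** *The edges of a planar graph $G$ with $\Delta(G)\le8$ can be partitioned into two layered graphs.*

*Proof.* Take the structure from Lemma 6. We color the arcs, viewed as edges of $B(G)$, with colors 1 and 2. Order $V(G)$ so that later layers come first. For every heavy vertex, call the arc to its last outneighbor in this order *deferred*. A deferred arc leaves the layer of its tail.

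First color the arcs that are not deferred, so that at each vertex of $B(G)$ the two colors occur equally often, up to a difference of one. To do this, split each vertex into vertices of degree 2 and at most one vertex of degree 1, and color the resulting paths and even cycles alternately. Each $u^+$ now has at most one edge of each color, so both color classes are linear forests.

Next process the vertices $v$ in order, coloring the $j$ deferred arcs that enter $v$ and keeping both classes linear forests. If $uv$ is not deferred, then $u^+$ still has at most one edge of each color when $v$ is processed. Hence a new monochromatic cycle must use two deferred arcs at $v^-$, whose tails are already joined by a path of their color. Each such tail has exactly one edge of each color, so in each color it is joined to at most one other tail.

- If $j=1$, use a color that occurs at most once at $v^-$.
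- If $j=2$, use two different colors.
- If $j=3$, some color is absent at $v^-$. Give it to two arcs whose tails are not joined in that color, and give the other color to the third arc.
- If $j=4$, there are six ways to use each color twice. Each color excludes at most two of them, so one is available.

Let $H_i$ consist of the arcs of color $i$. Its indegrees are at most 2 and $B(H_i)$ is a forest. Its outdegrees are at most 1, except at heavy vertices whose deferred arc has color $i$, where they equal 2.

In each layer, give the edges of $M_1$ to one of $H_1,H_2$ and the edges of $M_2$ to the other. If the layer has a heavy vertex, give $M_1$ to the graph containing its deferred arc. Both graphs are now layered. ∎

### 2.3 Coloring a layered graph

**Lemma 8.** *Every layered graph $H$ is the union of two linear forests.*

*Proof.* We use induction on the number of layers and then on the number of edges. A graph without layers has no edges. Otherwise let $W$ be the last layer. We call the inneighbors of a vertex its *children*.

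Suppose that $v\in W$ has two children $x,y$ that are top vertices. By (L4) they have no other common neighbor. Delete $xv$ and $yv$, and identify $x$ with $y$. This contracts a path of $B(H)$, so the result is layered and can be colored by induction. Separate $x$ and $y$ again; no monochromatic path joins them. If $v$ has two edges of the same color, give the other color to both $xv$ and $yv$. Otherwise apply Lemma 4. Thus we may assume that

$$\text{every vertex of } W \text{ has at most one child that is a top vertex.}\tag{1}$$

Delete the edges inside $W$ and the arcs entering $W$, and declare the vertices of $W$ to be top vertices. Color this graph by induction. We shall extend the coloring to $H$.

The *base edge* of $v\in W$ is its edge of $M$, if there is one. If $W$ contains a vertex $s$ of outdegree 2, its base edge is a chosen arc leaving $W$, and we name the colors so that this arc has color $b$. An arc leaving $v\in W$ that is not its base edge is its *parent arc*. There is at most one such arc.

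The parent arcs inside $W$ form disjoint directed cycles, together with trees. We call the vertices on these cycles *cycle vertices*, and the other vertices of $W$ *tree vertices*. By attaching new leaves, we may assume that every cycle vertex $v$ has a base edge and exactly one child $x(v)$ outside its cycle. The edge $vx(v)$ is the *spoke* of $v$. Note that $x(v)$ is a top vertex or a tree vertex.

We extend the coloring in three stages. The first two will ensure that

$$\text{if a tree vertex has base edge colored } a, \text{ then its parent arc is colored } b.\tag{2}$$

**Stage 1: edges of $M$ between tree vertices.** Give such an edge the color $a$ if the parent arcs of both ends are already colored $b$, and the color $b$ otherwise. One end has no other edge of the chosen color, so this is valid.

**Stage 2: edges at cycle vertices.** By the end of this stage, at most two edges are colored at each top or tree vertex. For a tree vertex these are its base edge and its parent arc. Call a top or tree vertex a *stopper* if it has one $a$-edge and one $b$-edge. Call a monochromatic path *blocked* if one of its ends is a stopper. Extending a blocked path during this stage cannot close a cycle. We use this fact without further mention.

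Our basic operation is a *sweep* along a part $v_0v_1\dots v_rv_{r+1}$ of a cycle, in either direction, where $v_{r+1}=v_0$ is allowed. Each of $v_1,\dots,v_r$ must have its base edge colored $b$ and its other edges uncolored. We *offer* an initial color to $v_0v_1$. Then, for $i=1,\dots,r$, we give $v_{i-1}v_i$ the offered color and continue as follows.

- If this color is $b$, color the spoke of $v_i$ with $a$ and offer $a$ to $v_iv_{i+1}$.
- If it is $a$ and $P_b(v_i)$ does not end at $x(v_i)$, color the spoke with $b$ and offer $a$.
- If it is $a$ and $P_b(v_i)$ ends at $x(v_i)$, color the spoke with $a$ and offer $b$. We call this step a *turn*.

A turn makes $x(v_i)$ a stopper that blocks both $P_a(v_i)$ and $P_b(v_i)$. It follows that the sweep is valid whenever its initial color is valid on $v_0v_1$. The last edge $v_rv_{r+1}$ remains uncolored, and the color offered to it is the *final offer*. The rules give two more properties.

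- **(S1)** If the initial color is $a$ and a turn occurs, then $P_a(v_0)$ is blocked.
- **(S2)** If $r\ge1$ and the final offer is $b$, then $P_b(v_r)$ is blocked, and every $a$-edge colored in the sweep lies on a blocked path.

We need five claims. The first closes a cycle that is almost entirely colored $a$.

**Claim 1.** *Let $Z$ be a cycle of $H$, not necessarily directed, consisting of cycle vertices. Let $v\in Z$ have neighbors $p,q$ on $Z$. Suppose that the path $Z-v$ is colored $a$, and that each of $p,q$ has two $b$-edges, one of which is its spoke. Suppose that $vp$, $vq$ and the spoke of $v$ are uncolored, and that the fourth edge at $v$ has*

*(i) color $a$, or*

*(ii) color $b$, with $p,q\notin P_b(v)$.*

*Then the three edges can be validly colored, after recoloring one or both spokes of $p,q$.*

*Proof (of the claim).* Put $x=x(v)$. In case (ii), give $b$ to $vp$, and give $a$ to $vq$, $vx$ and $px(p)$. This fails only if $P_a(x)$ contains $x(p)$. The symmetric assignment fails only if $P_a(x)$ contains $x(q)$. These cannot both happen. Each of $x,x(p),x(q)$ has at most one $a$-edge, and if two of them coincide, that vertex has no $a$-edge and differs from the third.

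In case (i), let *option $p$* give $b$ to $vp,vx$ and $a$ to $vq,px(p)$. In terms of the present coloring, it creates an $a$-cycle only if $P_a(v)$ ends at $x(p)$. It creates a $b$-cycle only if $P_b(x)$, traversed from $x$, enters $p$ by an edge other than the spoke. Define option $q$ symmetrically, and suppose that both options fail.

At most one option creates an $a$-cycle, so $P_b(x)$ meets $\{p,q\}$. Say it meets $p$ first. If it entered $p$ by the spoke, then $x(p)$ would have no $a$-edge and option $p$ would work. So it enters by the other edge.

Now give $b$ to $vp,vq$ and $a$ to the spokes of $v,p,q$. Then $x$ is a stopper that blocks both $P_a(v)$ and $P_b(v)$. It remains to check the $a$-path through $Z-v$. If option $q$ created an $a$-cycle, this path continues from $x(q)$ to $v$ and is blocked by $x$. If option $q$ created a $b$-cycle, then the old $P_b(x)$ continued beyond $x(p)$ by an edge that is still colored $b$, so $x(p)$ is now a stopper. ∎

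In Claims 2–4, $Z$ is a directed cycle and $zw$ is the base edge of a vertex $z\in Z$. All other base edges of vertices of $Z$ have color $b$. The edges of $Z$ and their spokes are uncolored. To *complete* $Z$ means to validly color all edges at its vertices.

**Claim 2.** *Suppose that $w$ is neither on $Z$ nor a child of a vertex of $Z$, and that $zw$ is the only $b$-edge at $w$. Then $Z$ can be completed.*

*Proof (of the claim).* Sweep from $z$ to $z$ with initial color $a$. If no turn occurs, uncolor the first edge and apply Claim 1(ii). Otherwise $P_a(z)$ is blocked by (S1), and $P_b(z)$ is the edge $zw$. Give the last edge the final offer, and give the spoke of $z$ the other color. ∎

**Claim 3.** *Suppose that $w$ is neither on $Z$ nor a child of a vertex of $Z$, and that $zw$ is the only $a$-edge at $w$. Then $Z$ can be completed.*

*Proof (of the claim).* Color the spoke of $z$ with $b$. The path $P_b(z)$ contains at most one neighbor of $z$ on $Z$. Hence we can sweep from $z$ to $z$ with initial color $b$ in one of the two directions. If the final offer is $a$, accept it; this is valid because $P_a(z)=zw$.

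Suppose the final offer is $b$, and traverse the blocked path $P_b(v_r)$ from $v_r$. If it does not enter $z$ from $v_1$, recolor the spoke of $z$ with $a$ and give $b$ to $v_rz$. If it does, uncolor $zv_1$ and the spoke of $v_1$, and give $b$ to $v_rz$. Now $P_b(v_1)$ runs through $v_r$ and $z$ to the same stopper as before. So we can color the spoke of $v_1$ with $b$, and then $zv_1$ with $a$. ∎

**Claim 4.** *Suppose that $zw$ is uncolored and $w=x(v)$ for some $v\in Z$. Then $Z$ can be completed so that at least one of $zw,vw$ has color $b$.*

*Proof (of the claim).* We have $v\ne z$, since $H$ is simple. Sweep from $v$ to $z$ with initial color $a$, and accept the final offer. Then $P_a(v)$ is blocked, or no turn occurred and $P_a(v)$ is the swept path from $v$ to $z$. A second sweep will cover the rest of $Z$, from $z$ to $v$.

*Case 1. $P_a(z)$ ends at $x(z)$.* Then $P_a(v)$ is blocked. Give $b$ to $zw$ and to the spoke of $z$, so that $x(z)$ blocks both paths at $z$. Make the second sweep with initial color $a$, accept its final offer, and give $vw$ the other color. This is valid because $P_b(w)$ is blocked and $w$ has no $a$-edge.

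*Case 2. $P_a(z)$ does not end at $x(z)$.* Start the second sweep with the color absent at $z$, and accept its final offer. An offer $b$ is valid by (S2), or, if $r=0$, because $z$ has no $b$-edge. An offer $a$ is valid if $P_a(v)$ is blocked. Otherwise $P_a(v)$ ends at $z$ and the initial color was $b$, so the last edge does not meet $z$, and the offer is again valid.

Give $vw$ the color different from the final offer. If this color is $b$, finish at $z$ by Lemma 4. If it is $a$, give $b$ to $zw$ and $a$ to the spoke of $z$. By (S2), all $a$-edges of the second sweep lie on blocked paths, and so does $vw$. Hence no $a$-path joined $z$ to $x(z)$, and the coloring is valid. ∎

**Claim 5.** *Let $zv\in M$ be a chord of a directed cycle $Z$, dividing it into two $z$–$v$ paths $A$ and $B$. Suppose that the base edges of $Z-\{z,v\}$ and the spokes of $B-\{z,v\}$ have color $b$, and that the path $B-\{z,v\}$ has color $a$. If all other edges at $Z$ are uncolored, then $Z$ can be completed.*

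*Proof (of the claim).* Give $a$ to the edge of $B$ at $z$, and let $q$ be the neighbor of $v$ on $B$. Sweep along $A$ from $z$ to $v$ with initial color $b$. Here $r\ge1$.

Suppose that $P_b(z)$ now ends at $x(z)$. Color the spoke of $z$ with $a$, the chord with $b$, and $qv$ with $a$. Then $x(z)$ blocks both paths at $v$. Accept the final offer and give the spoke of $v$ the other color.

Otherwise color the spoke of $z$ with $b$. If the final offer is $a$, accept it and apply Claim 1(i) to the cycle $B+zv$.

So suppose that the final offer is $b$, and let $\Pi=P_b(v_r)$. Its ends are $v_r$ and a stopper. At the end of the sweep, $z$ and $x(z)$ were ends of their own $b$-paths, so $z\notin\Pi$. If $q\notin\Pi$, accept the offer and apply Claim 1(ii) to $B+zv$.

If $q\in\Pi$, then $\Pi$ and the spoke of $v_r$ form a cycle containing the spoke of $q$. Recolor the spoke of $v_r$ with $b$ and the spoke of $q$ with $a$. Now $x(q)$ is a stopper that blocks both paths at $q$. Give $b$ to $qv$ and to the spoke of $v$, and give $a$ to $zv$ and $vv_r$. ∎

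We can now carry out Stage 2. Call two directed cycles adjacent if an edge of $M$ joins them, and treat the components of this adjacency one at a time. In a component, fix a spanning tree whose edges are edges of $M$.

Just before completing a cycle, we give $b$ to its uncolored base edges, except for the special edge in Claim 3, 4 or 5. This is valid, since the end on that cycle has no other colored edge.

Once a root cycle has been chosen, we complete the other cycles from the leaves toward the root. Claim 2 applies to each of them, with $zw$ the tree edge leading toward the root. It remains to choose the root and complete it.

*Case A. An edge $zw\in M$ joins a cycle $Z$ of the component to a tree vertex $w$.* Choose $Z$ as the root. When its time comes, inspect the parent arc of $w$. If it is colored $b$, give $a$ to $zw$ and apply Claim 3. If it is a spoke of $Z$, apply Claim 4. Otherwise give $b$ to $zw$ and apply Claim 2. Each alternative respects (2).

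*Case B. There is no such edge.* Then every vertex of the component other than $s$ is matched within the component. If there are at least two cycles, choose a leaf $Y$ of the spanning tree that does not contain $s$, and let $yy'$ be its tree edge, with $y\in Y$. If there is only one cycle $Y$, let $y=s$ if $s\in Y$, and let $y\in Y$ be arbitrary otherwise. In this situation $Y$ has a chord in $M$.

*Case B.1. $Y$ has a chord in $M$.* Choose such a chord $zv$ and a $z$–$v$ path $B\subset Y$ that does not have $y$ as an internal vertex, with $B$ as short as possible. No edge of $M$ joins two internal vertices of $B$.

Before treating any cycle of the component, give $b$ to the base edges and spokes of these internal vertices, and give $a$ to the path they form. This is valid, because each of these base edges leads to a vertex with no other colored edge. No edge at $y$ has been colored, so we can take $Y$ as the root. Complete it by Claim 5.

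*Case B.2. $Y$ has no chord in $M$.* First give $b$ to the base edges and spokes of $Y-y$, and give $a$ to the path $Y-y$. This is valid for the same reason. Remove $Y$ from the spanning tree and take the cycle containing $y'$ as the root. When its time comes, give $a$ to $yy'$ and apply Claim 3. Finally, complete $Y$ by Claim 1(i) with $v=y$.

**Stage 3: arcs entering tree vertices.** Process the tree vertices so that each comes before its children. When $v$ is processed, its base edge and parent arc, if present, are colored. By (2) they are not both colored $a$. The vertex $v$ has at most two children, each with at most one colored edge.

If $v$ has at most one edge of each color, apply Lemma 4, adding temporary leaves if $v$ has fewer than two children. If $v$ has two $b$-edges, give $a$ to the arcs from its children. This could close a cycle only if there are two children. In that case one of them is a tree vertex by (1), and it has no other $a$-edge by (2). So the coloring remains valid.

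All edges of $H$ are now colored. ∎

### 2.4 Proof of Proposition 3

By Lemma 7, the graph is the union of two layered graphs. By Lemma 8, each of them is the union of two linear forests. This proves Proposition 3 and hence Theorem 1. ∎

## 3 Algorithm

To prove Theorem 2, we check that each construction above takes $O(n^2)$ time.

A call in the recursion of Lemma 5 takes time linear in its size, apart from its subcalls. At each depth, the calls other than $K_4$ produce edge-disjoint parts of the final path, so their total size is linear. The depth is also at most linear. Since the pieces have total size $O(n)$, all applications of Lemma 5 take $O(n^2)$ time.

In Lemma 6 we need not find a maximal set $W$ in advance. We start with one piece and alternate between reducing the excess to zero and adding a piece as in the last paragraph of the proof, until no piece can be added in this way. Each new edge raises the excess by at most one. Thus there are $O(n)$ reductions, each found by a linear-time search.

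Lemmas 7 and 8 require $O(n)$ identifications, color changes and tests of whether a monochromatic path contains a given vertex. Each takes $O(n)$ time, as does setting up a layer. This proves Theorem 2. ∎
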